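\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\mw}{\mathsf{w}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
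\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjj}{Conjecture}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Lifting Modular Moonshine to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a Fricke element of prime order $p$ in the Monster. Generalized Moonshine attaches to $g$ a twisted module over $\bC$, and Modular Moonshine attaches to $g$ a vertex algebra over $\bF_p$. Borcherds conjectured that both come from one representation of the centralizer of $g$ over $\bZ[e^{2\pi i/p}]$. We prove this for every such class except 13A, where we only match composition factors. We construct a canonical cyclotomic integral form of each of these twisted modules, and show that the twisted vertex operators make its reduction a vertex algebra. For the classes whose centralizers yield the sporadic groups $B$, $Fi_{24}'$, $Th$, $HN$, $He$ and $M_{12}$, we show that this vertex algebra is equivariantly isomorphic over $\overline{\bF}_p$ to that of Modular Moonshine.
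\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper connects the two known explanations of Moonshine for centralizers in the Monster $\bM$. One lives in characteristic zero and the other in characteristic $p$. We construct an object in mixed characteristic that specializes to both.

\subsection{Short history}

For $g \in \bM$, the McKay-Thompson series $T_g(\tau) = \sum \Tr(g|V^\natural_n)q^{n-1}$ of the Moonshine module \cite{FLM88} is a Hauptmodul \cite{CN79}, \cite{B92}. The element $g$ is called Fricke if $T_g$ is invariant under some involution $\tau \mapsto -1/N\tau$. The Fricke classes of prime order are 3C and the classes $p$A, for the 15 primes dividing $|\bM|$. (We count the inverse of a $p$A element as a $p$A element.) For these classes, the coefficients of $T_g$ are dimensions of representations of the centralizer $C_\bM(g)$, for two unrelated reasons:
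\begin{enumerate}
\item In Norton's Generalized Moonshine \cite{N87}, proved in \cite{C12} after \cite{DLM00} and \cite{vEMS}, the centralizer acts on the irreducible twisted module $V^\natural(g)$. Its character is $T_g(-1/\tau) = T_g(\tau/N)$.
\item In Ryba's Modular Moonshine \cite{R96}, proved in \cite{BR96}, \cite{B98}, \cite{B99} and \cite{C17}, the centralizer acts on the Tate cohomology $\hat{H}^0(g,V^\natural_\bZ)$ of a self-dual integral form. This is a vertex algebra over $\bF_p$ with character $T_g(\tau)$.
\end{enumerate}
Borcherds proposed a unification of the two in Conjecture 7.1 of \cite{B98}, which is restated in section 3 of \cite{C18}. For the elements above, it predicts the following.

\begin{conjj} (Borcherds)
Let $g \in \bM$ be a Fricke element of prime order $p$, and let $\zeta = e^{2\pi i/p}$. Then $V^\natural(g)$ has a $C_\bM(g)$-stable graded $\bZ[\zeta]$-form $M$ such that
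\[ M/(\zeta-1)M \cong \hat{H}^0(g,V^\natural_\bZ) \]
as graded representations of $C_\bM(g)$, where the gradings are rescaled so that the characters agree.
\end{conjj}

The statement in \cite{C18} speaks of an isomorphism of vertex algebras, but does not say where a product on the left side should come from.

\subsection{Motivation for this paper}

Borcherds made his conjecture for elements of all orders. Urano found a counterexample of order 8 \cite{U21}, and this led Carnahan and Urano to study $V^\natural_\bZ$ through homomorphisms from integral representation rings instead \cite{CU}. The case of prime order, which is the setting of Modular Moonshine, was left open. The last open problem in \cite{CU} again asks for a link between the integral structure of $V^\natural$ and twisted modules.

We know of two earlier results close to the conjecture. Carnahan gave a form of $V^\natural(g)$ over a cyclotomic ring in which $p$ is inverted \cite{C18}. Griess and Lam identified the Tate cohomology for 3C with the $E_8$ lattice vertex algebra over $\bF_3$ \cite{GL13}, but the action of the Thompson group does not lift to that algebra in characteristic zero. As \cite{C18} points out, the difficulty is to glue at $p$. Equality of Brauer characters is far from enough when $p$ divides the order of $C_\bM(g)/\langle g \rangle$, and this happens in each case where that group is sporadic.

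We work in the opposite direction: we reduce the twisted module instead of lifting the cohomology. Twisted vertex operators are series in $t = z^{1/p}$, and their commutators are killed by a power of $t_1^p - t_2^p$. In characteristic $p$ this is a power of $t_1 - t_2$, so twisted fields become ordinary local fields. With the right normalization they form a vertex algebra, and this structure is rigid enough to be compared with Tate cohomology.

\subsection{Main results}

Our first theorem is not special to the Monster. Boundedness is a condition on the denominators of zero modes on the lowest weight space (see Definition \ref{defn:M}).

\begin{thmm} \textbf{\ref{thm:general}:}
Let $V$ be a vertex operator algebra over $\bZ[\zeta]$ with an automorphism $g$ of order $p$. Let $\cT$ be a bounded irreducible $g$-twisted $V_\bC$-module with one dimensional lowest weight space. Then $\cT$ has a canonical $\bZ[\zeta]$-form $M$, and the twisted vertex operators make $M/(\zeta-1)M$ a vertex algebra over $\bF_p$.
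\end{thmm}

The geometry of $X_0(p)$ at $p$ shows that this applies to the Monster.

\begin{thmm} \textbf{\ref{thm:bounded}:}
If $g \in \bM$ is Fricke of prime order, then $V^\natural(g)$ is bounded with respect to $V^\natural_\bZ \otimes \bZ[\zeta]$.
\end{thmm}

Our main theorem identifies the reduction of the resulting form $M$.

\begin{thmm} \textbf{\ref{thm:main}:}
If $g$ lies in class 2A, 3A, 3C, 5A, 7A, 11A or 23A, then $M/(\zeta-1)M$ and $\hat{H}^0(g,V^\natural_\bZ)$ are isomorphic over $\overline{\bF}_p$ as vertex algebras with $C_\bM(g)$-action. For 3C, the weights in the first algebra are multiplied by 3.
\end{thmm}

\begin{thmm} \textbf{\ref{thm:borcherds}:}
The form $M$ satisfies Borcherds's conjecture for every Fricke class of prime order other than 13A. For 13A, the two sides have the same composition factors in each degree.
\end{thmm}

For example, Ryba's vertex algebra for the Baby Monster is the reduction mod 2 of a graded $\bZ$-free representation of $2.B$. On this lift every element, including those of even order, has a Hauptmodul as its trace, by \cite{C12}. We do not obtain an isomorphism for 13A. For $p = 17, 19$ and $p \geq 29$ we obtain an isomorphism of representations, but we do not compare the products. We do not treat non-Fricke or composite order elements.

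The main theorem is not formal. For a lattice $L$, Tate cohomology yields a vertex algebra built from $L^g$, while the twisted module yields one built from a rescaling of the projection of $L$ to $L^g \otimes \bQ$. These two lattices need not be isometric. For the Leech lattice they are, because the relevant fixed lattices are modular in the sense of Quebbemann \cite{Q95}. We choose an isometry that is compatible with triality, and use it to glue two copies of the lattice isomorphism.

Several ingredients are borrowed. The substitution $t = 1 + (\zeta-1)s$ behind our normalization is the degeneration of Kummer covers to Artin-Schreier covers \cite{SOS89}. The change of variable $z = t^p$ is familiar from permutation orbifolds \cite{BDM02}. Passing from the Leech lattice to $V^\natural$ through an elementary abelian subgroup is the method of \cite{BR96} and \cite{C17}, and triality is due to \cite{FLM88}.

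\section{Preparation}

Throughout, $p$ is a prime, $\zeta = e^{2\pi i/p}$, $\varpi = \zeta - 1$ and $\lambda = \varpi^p$. Recall that $\varpi^{p-1}/p$ is a unit of $\bZ[\zeta]$ congruent to $-1$ mod $\varpi$. Let $k = \overline{\bF}_p$, and let $\cO$ be the ring of Witt vectors of $k$ with $\zeta$ adjoined. We fix an embedding $\cO \subset \bC$. The letter $R$ denotes $\bZ[\zeta]$ or $\cO$. If $g^p = 1$, we write $\Nm = 1 + g + \cdots + g^{p-1}$.

\subsection{Vertex algebras in characteristic $p$}

Our vertex algebras $W = \bigoplus_{n \geq 0} W_n$ have weight spaces that are projective of finite rank, with $W_0$ spanned by $\unit$. Homomorphisms and submodules are graded. Over any commutative ring, the Jacobi identity is equivalent to the following pair of identities, for $m$ large in terms of $u$ and $v$:
\begin{equation} \label{eq:jacobi}
\begin{aligned}
(z_1-z)^m Y(u,z_1)Y(v,z) &= (z_1-z)^m Y(v,z)Y(u,z_1), \\
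x^m Y(Y(u,x)v,z) &= \big[(z_1-z)^m Y(u,z_1)Y(v,z)\big]_{z_1 = z+x}.
\end{aligned}
\end{equation}
These also hold on a twisted module, with the substitution $z_1^{1/p} = (z+x)^{1/p}$ \cite{DLMi06}. In either setting, weak associativity shows that the vectors $u_n w$, for fixed $w$, span a submodule.

If $W$ is defined over $k$, its \textbf{dilation} is the same space with all weights multiplied by $p$ and with vertex operators $Y(u,z^p)$. It satisfies \eqref{eq:jacobi} because $(z+x)^p = z^p + x^p$.

\begin{defn}
Let $W$ be a vertex algebra over $k$. The \textbf{correlation function} $\langle Y(u_1,z_1) \cdots Y(u_m,z_m) \rangle$ is the coefficient of $\unit$ in $Y(u_1,z_1) \cdots Y(u_m,z_m)\unit$. We write $\Rad W$ for the largest submodule with no weight zero part, and call $W$ \textbf{simple} if $\Rad W = 0$.
\end{defn}

The images of $\Rad W$ under the operators $u \mapsto u_{-n-1}\unit$, $n \geq 0$, span a submodule with no weight zero part. Thus $\Rad W$ is stable under these operators, and is an ideal.

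\begin{lem} \label{lem:correlation}
If $W$ and $W'$ have homogeneous generating families with the same weights and the same correlation functions, then $W/\Rad W \cong W'/\Rad W'$ by a map matching the generators.
\end{lem}
\begin{proof}
A linear combination of products of modes of generators, applied to $\unit$, lies in the radical if and only if every further product of such modes takes it to a vector with zero vacuum coefficient. This condition depends only on the correlation functions. We get a linear isomorphism that intertwines the generating fields, and hence all fields.
\end{proof}

The next lemma is a case of the Galois theory of \cite{DM97}. We include a proof because we need it over $k$.

\begin{lem} \label{lem:galois}
Let $W$ be simple, and let $G \subset \Aut W$ be a finite abelian group of order prime to $p$. Then every eigenspace $W(\mu)$ of $G$ is nonzero, and $W(\mu\nu)$ is spanned by products of $W(\mu)$ with $W(\nu)$. Any automorphism of $W$ that is trivial on $W^G$ lies in $G$.
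\end{lem}
\begin{proof}
For nonzero homogeneous $w \in W(\nu)$, the vectors $u_n w$ span $W$, so those with $u \in W(\mu)$ span $W(\mu\nu)$. Hence the characters that occur form a group, and by faithfulness they all occur. Also, each eigenspace is an irreducible $W^G$-module.

Suppose $f: W(\nu) \to W(\nu')$ is an isomorphism of $W^G$-modules. The vectors $(u_n w, u_n f(w))$ span a submodule of $W \oplus W$ that meets $W(\nu) \oplus W(\nu')$ in the graph of $f$. This submodule is proper, so it is the graph of a module automorphism of $W$. Such a map is determined by the image of $\unit$, so it is scalar, and $\nu = \nu'$. An automorphism that is trivial on $W^G$ therefore acts on each $W(\nu)$ by a scalar, and this scalar is multiplicative in $\nu$.
\end{proof}

\begin{lem} \label{lem:gluing}
Let $W$ and $W'$ be vertex algebras over $k$ with the same graded dimension, with $W$ simple. Let $E = \langle \theta_1 \rangle \times \langle \theta_2 \rangle \subset \Aut W$ and $E' = \langle \theta_1' \rangle \times \langle \theta_2' \rangle \subset \Aut W'$ have order prime to $p$. Suppose that isomorphisms $\psi_i: W^{\theta_i} \to (W')^{\theta_i'}$, $i=1,2$, intertwine the averaging operators of $E$ and $E'$, and agree on $W^E$. Then they extend to an isomorphism $W \to W'$.
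\end{lem}
\begin{proof}
By Lemma \ref{lem:galois}, $W^{\theta_1}$ and $W^{\theta_2}$ generate $W$. Consider a correlation function of elements of these two subalgebras. By locality, it is determined by the one in which the fields from $W^{\theta_2}$ stand on the right. Apply these fields to $\unit$. The other fields commute with $\theta_1$, so we may replace the resulting vector by its average over $E$, and then finish the computation in $W^{\theta_1}$. Each step is preserved by $\psi_2$ or $\psi_1$. By Lemma \ref{lem:correlation}, $W$ is a quotient of the subalgebra of $W'$ generated by the two images. The claim follows by comparing dimensions.
\end{proof}

\subsection{Lattice vertex algebras}

All lattices are even and positive definite, and $K(p)$ denotes $K$ with its form multiplied by $p$. Write $H(\alpha,x) = \exp(\sum_{n>0} \alpha(-n)x^n/n) = \sum h_n(\alpha)x^n$. The integral form of a lattice vertex algebra \cite{B86}, \cite{DG12} is $V_L = \bigoplus_{\alpha \in L} S_L e^\alpha$, where $S_L$ is the polynomial ring on the $h_n(\beta)$, for $n > 0$ and $\beta$ in a basis of $L$. It is spanned by the coefficients of the series
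\begin{equation} \label{eq:E}
\begin{aligned}
\cE(x_1,\ldots,x_m) &= \prod_{i<j}(x_i-x_j)^{-(\alpha_i,\alpha_j)}\, Y(e^{\alpha_1},x_1)\cdots Y(e^{\alpha_m},x_m)\unit \\
&= \pm \prod_i H(\alpha_i,x_i)\, e^{\alpha_1+\cdots+\alpha_m}.
\end{aligned}
\end{equation}
From now on, $V_L$ and $S_L$ have coefficients in $\cO$. Then $S_L$ depends only on $L \otimes \bZ_{(p)}$, since $H(\alpha/c,x) = H(\alpha,x)^{1/c}$. We write $\bV_L$ for the simple quotient of $V_L \otimes k$. See \cite{GL26} for a study of lattice vertex algebras whose form degenerates mod $p$.

An isomorphism between such algebras is \textbf{monomial} over an isometry $\iota$ if it takes each $e^\alpha$ to a multiple of $e^{\iota\alpha}$. Every isometry has a monomial lift, and two lifts differ by a character of the lattice. Characters with values in $\cO^\times$ or $k^\times$ extend from sublattices of index prime to $p$, so monomial lifts do too.

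\begin{lem} \label{lem:recognition}
Let $K$ be a lattice containing $K_0 \perp K_1(p)$, where $K_0$ and $K_1$ have ranks $a$ and $b$ and determinants prime to $p$. Let $W$ be a $K$-graded vertex algebra over $k$ whose degree $\alpha$ part has graded dimension
\[ q^{(\alpha,\alpha)/2} \prod_{n>0}(1-q^n)^{-a}(1-q^{pn})^{-b}, \]
and let $w_\alpha$ span the lowest weight space of this part. Suppose that whenever $\sum \alpha_i = 0$, the function $\langle Y(w_{\alpha_1},z_1) \cdots Y(w_{\alpha_m},z_m) \rangle$ is a nonzero constant times $\prod_{i<j}(z_i-z_j)^{(\alpha_i,\alpha_j)}$. Then $W \cong \bV_K$ as $K$-graded vertex algebras.
\end{lem}
\begin{proof}
Take $w_0 = \unit$, and write the lowest possible term of $Y(w_\alpha,z)w_\beta$ as $\varepsilon(\alpha,\beta)z^{(\alpha,\beta)}w_{\alpha+\beta}$. Taking lowest terms in $z_m, z_{m-1}, \ldots$ in turn shows that the constant is $\prod_i \varepsilon(\alpha_i,\alpha_{i+1}+\cdots+\alpha_m)$. Thus $\varepsilon$ never vanishes. By \eqref{eq:jacobi}, it is a 2-cocycle with commutator $(-1)^{(\alpha,\beta)}$. After rescaling the $w_\alpha$, it is the cocycle defining $V_K$, so Lemma \ref{lem:correlation} shows that $\bV_K$ is a subquotient of $W$.

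It remains to bound $\bV_K$ from below. The radical of $V_K \otimes k$ lies in the kernel of the invariant bilinear form. Up to sign, this form pairs $S_K e^\alpha$ with $S_K e^{-\alpha}$ by the rule
\[ \Big(\prod_i H(\alpha_i,x_i), \prod_j H(\beta_j,y_j)\Big) = \prod_{i,j}(1-x_iy_j)^{(\alpha_i,\beta_j)}. \]
Consider the monomials in $h_n(\beta)$, for $\beta$ in a basis of $K_0$, and $h_{pn}(\beta)$, for $\beta$ in a basis of $K_1(p)$. Since $(1-xy)^p = 1-x^py^p$ in $k$, they have the same Gram matrix as the monomial basis of $S_{K_0 \perp K_1}$. That matrix is nondegenerate mod $p$, because the dual of $S_L$ is $S_{L^*}$ \cite{DG12}. Hence the graded dimension of $\bV_K$ is at least that of $W$.
\end{proof}

\subsection{Facts about the Monster}

If $V$ is a vertex algebra over $R$ and $g$ is an automorphism with $g^p = 1$, we set
\[ \cA(V) = V^g/(\Nm V + \varpi V^g). \]
This is a vertex algebra over $R/\varpi$. Let $V^\natural_\bZ$ be the self-dual form of \cite{C17}, so that $\cA(V^\natural_R) = \hat{H}^0(g,V^\natural_\bZ) \otimes R/\varpi$. We use the following known results.

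\begin{enumerate}
\item[(M1)] Let $\ell \in \{2,3\}$ with $\ell \neq p$. Let $\hat\sigma$ be a monomial automorphism of the Leech lattice algebra $V_\Lambda$ over a fixed-point free isometry $\sigma$ of order $\ell$. All such $\hat\sigma$ are conjugate and have order $\ell$. There is an element $\theta$ of class $\ell$B with $(V^\natural_\cO)^\theta \cong V_\Lambda^{\hat\sigma}$, by the construction in section 3 of \cite{C17}. Let $\cN$ be the group of monomial automorphisms normalizing $\langle \hat\sigma \rangle$. It is an extension of $N_{Co_0}(\langle \sigma \rangle)$ by the character group of $\Lambda/(1-\sigma)\Lambda$. Restriction identifies $N_\bM(\langle \theta \rangle)/\langle \theta \rangle$ with $\cN/\langle \hat\sigma \rangle$, and the centralizers of $\theta$ and $\hat\sigma$ correspond \cite{FLM88}, \cite{CLS18}.

\item[(M2)] Let $V$ be $V^\natural$ or the algebra of a rank 24 unimodular lattice, over $\bC$, and let $h$ be an automorphism of finite order. There is a unique irreducible $h$-twisted module $V(h)$. Put $Z(v,h) = \Tr(o(v)hq^{L_0-1}|V)$, where $o(v)$ is the weight-preserving mode. Let $v$ have weight $n$ in Zhu's square bracket grading \cite{Z96}, and let $\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in SL_2(\bZ)$. Then $Z(v,h)|_n\gamma$ is a nonzero constant, independent of $v$, times the trace of $o(v)h^dq^{L_0-1}$ on $V(h^c)$ \cite{DLM00}. For $V^\natural$ and $\gamma = S = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$, the constant is 1 \cite{vEMS}. (The other convention for twisted modules exchanges $h$ and $h^{-1}$, and this affects none of our results.)

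\item[(M3)] For $h \in \bM$, either $T_h$ is bounded at the cusp 0, or $h$ is Fricke and $T_h(-1/\tau) = T_h(\tau/N_h)$. Here $N_h$ is the level of $T_h$. It is a multiple of $|h|$, and $T_h$ is invariant under $\Gamma_0(N_h)$. The level is $p$ for class $p$A, and 9 for class 3C \cite{CN79}, \cite{B92}.

\item[(M4)] If $g$ is Fricke of order $p$ and $h \in C_\bM(g)$ is $p$-regular, then the graded Brauer character of $h$ on $\hat{H}^0(g,V^\natural_\bZ)$ is $T_{gh}$ \cite{BR96}, \cite{B98}, \cite{B99}, \cite{C17}.
\end{enumerate}

\section{Integral forms of twisted modules}

Let $V$ be a vertex operator algebra over $R$, with an automorphism $g$ satisfying $g^p = 1$. Let $\cT = \bigoplus_{n \geq 0} \cT_n$ be an irreducible $g$-twisted $V_\bC$-module, where $\cT_n$ is the space whose weight exceeds the lowest weight by $n/p$. We assume that $\cT_0 = \bC\Omega$ is one dimensional. Put
\[ X(v,t) = Y_\cT\big((\lambda t^p)^{L_0}v, t^p\big) = \sum_{j \in \bZ} X_j(v)t^j, \]
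so that $X_j(v)$ takes $\cT_n$ to $\cT_{n+j}$. We define the \textbf{ground state functional} $\chi$ by $X_0(v)\Omega = \chi(v)\Omega$.

\begin{defn} \label{defn:M}
We say that $\cT$ is \textbf{bounded} if $\chi(V)$ lies in a finitely generated $R$-submodule of the fraction field of $R$. For $n \in \bZ$, let $F^nV = \{ v \in V \mid X(v,t)\Omega \in t^n\cT[[t]] \}$. For $v \in F^nV$, put
\[ a_{v,n}(t) = (\varpi t)^{-n}X(v,t), \qquad [v]_n = a_{v,n}(t)\Omega\big|_{t=0} \in \cT_n. \]
We set $M_n = \{ [v]_n \mid v \in F^nV \}$, $M = \bigoplus_n M_n$, and $\cB(V) = M/\varpi M$.
\end{defn}

Thus $M_n \cong F^nV/F^{n+1}V$, and this is zero for $n < 0$. The following identity explains the powers of $\varpi$ in the definition.

\begin{lem} \label{lem:key}
Let $u \in F^nV$ and $v \in F^{n'}V$. For large $m$, put
\[ G(t_1,t) = (t_1^p-t^p)^m a_{u,n}(t_1)a_{v,n'}(t), \qquad d = n+n'-pm. \]
Then $G(t_1,t)\Omega \in \cT[[t_1,t]]$, and there are $w_j \in F^{d+j}V$ such that
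\[ G(t+x,t) = \sum_{j \geq 0} a_{w_j,d+j}(t)\,x^j. \]
\end{lem}
\begin{proof}
The series $G(t_1,t)\Omega$ has no negative powers of $t$. By the first identity in \eqref{eq:jacobi}, it has no negative powers of $t_1$ either.

Let $y = ((1+\varpi s)^p-1)/\lambda$. Since $\varpi^{p-1}$ divides $p$, we have $y \in sR[s]$. For large $m$, we may therefore define $w_j \in V$ by
\[ w(s) = \sum_{j \geq 0} w_js^j = (1+\varpi s)^{-n}\, y^m\, Y\big((1+\varpi s)^{pL_0}u, y\big)v. \]
Put $t_1 = t(1+\varpi s)$, $z = t^p$ and $z_1 = t_1^p$, so that $z_1 = z + \lambda zy$. Then
\[ (\lambda z)^{L_0}w(s) = (1+\varpi s)^{-n}\, y^m\, Y\big((\lambda z_1)^{L_0}u, \lambda zy\big)(\lambda z)^{L_0}v. \]
Apply $Y_\cT(-,z)$ and use the second identity in \eqref{eq:jacobi}. As $\lambda z = (\varpi t)^p$, we obtain
\[ X(w(s),t) = (\varpi t)^d\, G(t+\varpi ts,t). \]
Hence $X(w_j,t)$ is $(\varpi t)^{d+j}$ times the $x^j$ coefficient of $G(t+x,t)$. That coefficient takes $\Omega$ into $\cT[[t]]$, so $w_j \in F^{d+j}V$.
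\end{proof}

\begin{thm} \label{thm:general}
Suppose that $\cT$ is bounded.
\begin{enumerate}
\item $M$ is stable under the coefficients of all $a_{v,n}(t)$. Each $M_n$ is a finitely generated projective $R$-module with $M_n \otimes_R \bC = \cT_n$, and $M_0 = R\Omega$.
\item $\cB(V)$ is a vertex algebra over $R/\varpi$, with vacuum $\Omega$ and vertex operators $Y([v]_n,t) = a_{v,n}(t) \bmod \varpi$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply the identity of Lemma \ref{lem:key} to $\Omega$ and set $t=0$. This gives
\begin{equation} \label{eq:action}
x^{pm}\,a_{u,n}(x)[v]_{n'} = \sum_{j \geq 0}[w_j]_{d+j}\,x^j,
\end{equation}
so $M$ is stable. In particular $M_0 = \chi(V)\Omega$ is stable under each $X_0(u)$, so $\chi(V)$ is an $R$-algebra. By boundedness it is integral over $R$, and hence equal to $R$.

Since $\cT$ is irreducible, the dual of $\cT_n$ has a basis consisting of maps $X_{-n}(u): \cT_n \to \bC\Omega$ with $u \in V$. These take $M_n$ into $R\Omega$. As $R$ is a Dedekind domain, $M_n$ is finitely generated and projective, and $M_n \otimes_R \bC \to \cT_n$ is injective. By induction on $n$, it follows that $F^n(V_\bC) = F^nV \otimes_R \bC$.

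For surjectivity, consider the image of $V_\bC$ in $\cT_0 \oplus \cdots \oplus \cT_n$ under $v \mapsto (X_j(v)\Omega)_j$. It projects onto each summand, since $\Omega$ generates $\cT$. It is graded, because
\[ t\partial_t X(v,t) = X\big(p(L_0+\lambda^{-1}L_{-1})v,t\big). \]
It therefore contains $\cT_n$, and this proves the first claim.

If $v \in F^{n+1}V$, then $a_{v,n}(t) = \varpi t\,a_{v,n+1}(t)$ acts as zero on $M/\varpi M$. So $Y$ is well defined. The vacuum axioms hold by construction. Modulo $\varpi$ we have $(t_1^p-t^p)^m = (t_1-t)^{pm}$, which gives the first identity in \eqref{eq:jacobi}. The second is the reduction of Lemma \ref{lem:key}, by \eqref{eq:action}.
\end{proof}

\begin{lem} \label{lem:functorial}
Suppose that $\cT$ is bounded.
\begin{enumerate}
\item $M$ and $\cB(V)$ depend only on $(V,g,\chi)$. Any automorphism $h$ of $V$ that commutes with $g$ and fixes $\chi$ acts on them by $[v]_n \mapsto [hv]_n$.
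\item If a $g$-stable vertex operator subalgebra $V'$, possibly with another conformal vector, generates an irreducible module from $\Omega$, then inclusion induces a homomorphism $\cB(V') \to \cB(V)$.
\item Let $R = \cO$, and let $G$ be a finite group of automorphisms as in (1), of order prime to $p$. Then $\cB(V^G) = \cB(V)^G$ and $\cA(V^G) = \cA(V)^G$.
\end{enumerate}
\end{lem}
\begin{proof}
An irreducible twisted module is determined by the action of zero modes on its lowest weight space \cite{DLM98}. This gives the first claim, and the second is clear from the definitions. For the third, averaging over $G$ shows that $\cT^G$ is irreducible under $V^G$. Taking $G$-invariants is exact, so it commutes with both constructions.
\end{proof}

For the algebras in (M2), uniqueness of $\cT$ implies that every automorphism commuting with $g$ fixes $\chi$. The element $g$ acts on $M_n$ by $\zeta^{\pm n}$, so it acts trivially on $\cB(V)$.

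\section{The lattice case}

\begin{defn}
A lattice $L$ with an isometry $g$ has \textbf{permutation type} if
\[ L \otimes \bZ_{(p)} \cong (K_0 \perp K_1^{\perp p}) \otimes \bZ_{(p)}, \]
where $K_0$ and $K_1$ have determinants prime to $p$, and $g$ fixes $K_0$ and permutes the copies of $K_1$ cyclically. We write $a$ and $b$ for the ranks of $K_0$ and $K_1$. A \textbf{standard lift} is a monomial automorphism of $V_L$ over $g$, also written $g$, that satisfies $g^p=1$ and fixes $e^\alpha$ for all $\alpha \in L^g$. We put
\[ L_\cA = L^g, \qquad L_\cB = L/(1-g)L \quad \text{with the form } (\alpha,\Nm\beta), \]
and $n_\alpha = (\alpha,\Nm\alpha)/2$.
\end{defn}

We fix such an $L$ with a standard lift. The group $L_\cB$ is torsion-free, because $\hat{H}^{-1}(g,L)=0$. After replacing the $K_i$ by sublattices of index prime to $p$, we have $L_\cA \supset K_0 \perp K_1(p)$ and $L_\cB \supset K_1 \perp K_0(p)$. The count in the next proof is that of \cite{BR96}.

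\begin{prop} \label{prop:latticeA}
$\cA(V_L) \cong \bV_{L_\cA}$ as $L_\cA$-graded vertex algebras.
\end{prop}
\begin{proof}
The summands $S_Le^\alpha$ with $g\alpha \neq \alpha$ contribute nothing. The ring $S_L$ is a polynomial ring on variables permuted by $g$, so for $\alpha \in L^g$ the invariant monomials times $e^\alpha$ form a basis of the degree $\alpha$ part. Their generating function is the one in Lemma \ref{lem:recognition}. The correlation functions of the $e^\alpha$ are inherited from $V_L$, so that lemma applies.
\end{proof}

The construction of \cite{L85}, \cite{BK04} gives an irreducible $g$-twisted module $\cT_L$ graded by $L_\cB$, with lowest weight $b(p^2-1)/24p$. Because the kernel of $\Nm$ on $L$ is $(1-g)L$, its degree $\alpha$ part is a single twisted Fock space. In our grading, this part has graded dimension
\[ q^{n_\alpha}\prod_{n>0}(1-q^n)^{-b}(1-q^{pn})^{-a}. \]
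In particular $e^\alpha \in F^{n_\alpha}V_L$, and we write $a_\alpha(t) = a_{e^\alpha,n_\alpha}(t)$. Let $\langle \cdots \rangle$ denote the matrix coefficient from $\Omega$ to $\Omega$. For $\sum \alpha_i \in (1-g)L$, normal ordering of the twisted vertex operators gives
\begin{equation} \label{eq:twisted}
\langle a_{\alpha_1}(t_1)\cdots a_{\alpha_m}(t_m) \rangle = c(\alpha_1,\ldots,\alpha_m)\prod_{i<j}\prod_{r=0}^{p-1}(t_i-\zeta^rt_j)^{(g^{\pm r}\alpha_i,\alpha_j)}
\end{equation}
for some constant $c(\alpha_1,\ldots,\alpha_m)$, where the sign depends on conventions. For other $\alpha_i$, the left side is zero.

\begin{prop} \label{prop:latticeB}
$\cT_L$ is bounded, and $\cB(V_L) \cong \bV_{L_\cB}$ as $L_\cB$-graded vertex algebras. The lowest weight space in degree $\alpha$ is spanned by $[e^\alpha]_{n_\alpha}$. If $L' \subset L$ is a $g$-stable sublattice of permutation type, then the ground state functional of $\cT_L$ restricts to that of $\cT_{L'}$.
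\end{prop}
\begin{proof}
Let $\beta = \sum \alpha_i \in (1-g)L$, and put $t_i = 1+\varpi s_i$ and $y_i = (t_i^p-1)/\lambda$. The linear coefficient of $y_i$ is a unit, so $\cO[[y_1,\ldots,y_m]] = \cO[[s_1,\ldots,s_m]]$. Repeated use of \eqref{eq:jacobi} gives
\[ \chi(\cE(y_1,\ldots,y_m)) = \prod_i (\varpi t_i)^{n_{\alpha_i}}t_i^{-p(\alpha_i,\alpha_i)/2} \prod_{i<j}(y_i-y_j)^{-(\alpha_i,\alpha_j)} \langle a_{\alpha_1}(t_1)\cdots a_{\alpha_m}(t_m) \rangle. \]
The series $(t_i-t_j)/\varpi(y_i-y_j)$ and $(t_i-\zeta^rt_j)/\varpi$, for $r \neq 0$, are units in this power series ring. When we substitute \eqref{eq:twisted}, the total exponent of $\varpi$ is
\[ \sum_i n_{\alpha_i} + \sum_{i<j}(\alpha_i,\Nm\alpha_j) = n_\beta = 0. \]
Thus $\chi(\cE)$ is $c(\alpha_1,\ldots,\alpha_m)$ times an explicit unit. Setting all $y_i = 0$, we see that $c(\alpha_1,\ldots,\alpha_m)$ is a unit multiple of $\chi(e^\beta)$.

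In particular $c(\alpha,-\alpha)$ is a unit. Since $X(gv,t) = X(v,\zeta^{\pm 1}t)$, so is $c(g\alpha,-\alpha)$, and hence so is $\chi(e^{g\alpha-\alpha})$. Every $\beta \in (1-g)L$ has this form, so all the constants in \eqref{eq:twisted} are units, and $\chi(V_L) \subset \cO$. This computation determines $\chi$ from the lift $g$ by formulas that are the same for $L$ and $L'$, which proves the last claim.

Modulo $\varpi$, the right side of \eqref{eq:twisted} is a nonzero constant times $\prod_{i<j}(t_i-t_j)^{(\alpha_i,\Nm\alpha_j)}$. Now apply Lemma \ref{lem:recognition}.
\end{proof}

Twisted modules for $V_{L'} \otimes \bC$ are completely reducible \cite{BK04}, so Lemma \ref{lem:functorial}(2) applies to $V_{L'} \subset V_L$. For $\cF \in \{\cA,\cB\}$, the algebra $\cF(V_{L'})$ is simple, so it embeds in $\cF(V_L)$. If the index of $L'$ is finite and prime to $p$, the image is the sum of the parts with degree in $L'_\cF$.

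We also need to follow some automorphisms that are not monomial. Let $\ell \neq p$ be a prime. Divided powers of zero modes of root vectors preserve the integral form \cite{B86}, so $SL_\ell(\cO)$ acts on $V_L$ for each root sublattice $A_{\ell-1}$ of $L$. The diagonal action on a $g$-orbit of mutually orthogonal such sublattices commutes with the permutation lift of $g$. It fixes $\chi$, because its Lie algebra acts on $\cT_L$ and kills $\Omega$.

\begin{lem} \label{lem:sl}
Let $L = A_{\ell-1}$ with $g=1$, or let $L = A_{\ell-1}^{\perp p}$ with $g$ permuting the tensor factors of $V_L$. Let $\cF \in \{\cA,\cB\}$, so that $L_\cF = A_{\ell-1}(d)$ with $d \in \{1,p\}$. The weight $d$ space generates $\cF(V_L)$. With the product $u_{d-1}v$, it is isomorphic to $\fsl_\ell(k)$ as a root-graded Lie algebra. The isomorphism may be chosen so that $\gamma \in SL_\ell(\cO)$ acts by conjugation by its reduction, except when $\cF = \cA$ and $g \neq 1$, where it acts through the Frobenius image of its reduction.
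\end{lem}
\begin{proof}
The root vectors have weight $d$, and they generate. If $g=1$, then $\cA(V_L) = V_L \otimes k$. In that case a vector $v$ of weight $n$ has $a_{v,pn}(t) = Y(v,t^p)$, so $\cB(V_L)$ is the dilation of $V_L \otimes k$.

Let $g \neq 1$. Modulo norms, the map $u \mapsto u^{\otimes p}$ is additive and Frobenius-semilinear, and $(u^{\otimes p})_{p-1}v^{\otimes p} = (u_0v)^{\otimes p}$. This proves the claim for $\cA$.

For $u \in \fsl_\ell(\cO)$, write $u' = u \otimes \unit \otimes \cdots \otimes \unit$. The zero mode of $u'$ on $\cT_L$ is $1/p$ times that of $\Nm u'$. Hence $u' \in F^1V_L$, and the product of $[u']_1$ and $[v']_1$ is $(\varpi^{p-1}/p)\big[[u,v]'\big]_1$. So $u \mapsto -[u']_1$ induces an equivariant homomorphism of Lie algebras over $k$. It is nonzero on root vectors by Proposition \ref{prop:latticeB}. It is bijective, because $\fsl_\ell(k)$ is simple and the dimensions agree.
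\end{proof}

\section{Twisted modules for the Monster}

\subsection{Seven classes that come from the Leech lattice} \label{sec:seven}

We consider the following cases, where $\bar{C} = C_\bM(g)/\langle g \rangle$. The last column is used in section \ref{sec:equivariance}.

\begin{center}
\begin{tabular}{c|c|c|c|c}
class & $\ell$ & cycle shape & $\bar{C}$ & $N_{\bar{C}}(\langle \theta \rangle)$ \\ \hline
2A & 3 & $1^42^4$ & $B$ & $3^{1+8}.2^{1+6}.U_4(2).2$ \\
3A & 2 & $1^63^6$ & $Fi_{24}'$ & $2^{1+12}.3.U_4(3).2$ \\
5A & 2 & $1^45^4$ & $HN$ & $2^{1+8}.(A_5 \times A_5).2$ \\
7A & 2 & $1^37^3$ & $He$ & $2^{1+6}.L_3(2)$ \\
11A & 2 & $1^211^2$ & $M_{12}$ & $2^{1+4}.S_3$ \\
23A & 2 & $1^123^1$ & $S_4$ & $2^{1+2}$ \\
3C & 2 & $3^8$ & $Th$ & $2^{1+8}.A_9$
\end{tabular}
\end{center}

Put $r = 24/(\ell-1)$, and let $\cG \subset \bF_\ell^r$ be the extended Golay code, normalized to contain $(1,\ldots,1)$. The coordinate permutations preserving $\cG$ form $M_{24}$ if $\ell=2$, and a transitive $M_{11}$ if $\ell=3$. Let $g$ be such a permutation, with the listed cycle shape.

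Let $Q = A_{\ell-1}^{\perp r}$, and let $N \subset Q^*$ be the Niemeier lattice with glue code $\cG$. Let $\rho_0$ be the Weyl vector of $A_{\ell-1}$, and put $\rho = (\rho_0,\ldots,\rho_0)$. For any simple root $\alpha$, set
\[ \Lambda_0 = \{ v \in N \mid (v,\rho) \in \ell\bZ \}, \qquad \Lambda = \Lambda_0 + \bZ(\rho/\ell - \alpha). \]
Then $\Lambda$ is the Leech lattice (\cite{CS}, chapter 24), and it does not depend on $\alpha$. The four lattices $Q$, $N$, $\Lambda_0$, $\Lambda$ are $g$-stable and agree away from $\ell$, so they have permutation type.

We define unitary matrices in $SL_\ell(\cO)$ as follows, with $\omega = e^{2\pi i/3}$:
\[ \begin{array}{llll}
\ell=2: & \mx = \diag(i,-i), & \my = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right), & \mw = -\frac12(1+\mx+\my+\mx\my), \\[2mm]
\ell=3: & \mx = \diag(\omega,1,\bar\omega), & \my = \left(\begin{smallmatrix} 0&1&0 \\ 0&0&1 \\ 1&0&0 \end{smallmatrix}\right), & \mw = \frac{1}{\omega-\bar\omega}(\omega^{mn})_{0 \leq m,n \leq 2}.
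\end{array} \]
They generate a group $\Gamma$ of shape $2^{1+2}{:}3$ or $3^{1+2}{:}4$. It is stable under complex conjugation and has no quotient of order $\ell$. Let $\Gamma$ act diagonally on $V_N$. Its center acts trivially, since codewords have coordinate sum zero. So $\mx$ and $\my$ generate a group $D \cong (\bZ/\ell\bZ)^2$ of automorphisms. Both $\mw$ and $\bar{\mw}$ have order prime to $\ell$, and act on $D$ with determinant 1 and with no invariant line.

The element $\mx$ multiplies $e^v$ by $e^{2\pi i(v,\rho)/\ell}$, so $V_N^{\mx} = V_{\Lambda_0}$. The element $\my$ is monomial over a Coxeter element $\sigma$, which is fixed-point free of order $\ell$. The vector $(\sigma\rho-\rho)/\ell$ has the same minuscule weight in each coordinate and has inner product $-12$ with $\rho$, so it lies in $\Lambda_0$. It follows that $\sigma$ preserves $\Lambda_0$ and $\Lambda$. We extend $\my$ from $V_{\Lambda_0}$ to a monomial automorphism $\hat\sigma$ of $V_\Lambda$. We also fix a generator $\mu$ of the character group of $\Lambda/\Lambda_0$. It is invariant under $\sigma$ and $g$.

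Let $g$ act on $V_Q$ by permuting tensor factors. Extend it to a monomial automorphism of $V_N$, and then extend its restriction to $V_{\Lambda_0}$ to $V_\Lambda$. The indices are powers of $\ell$, so after passing to suitable powers both extensions have order $p$. For the same reason, they are standard lifts. The extension of order $p$ to $V_\Lambda$ is unique, so it commutes with $\hat\sigma$.

We now identify $V_\Lambda^{\hat\sigma}$ with $(V^\natural_\cO)^\theta$ by (M1). Then $g$ lifts to a unique element of order $p$ in $C_\bM(\theta)$, which we again call $g$. The preimage of $\langle \mu \rangle$ in $C_\bM(\theta)$ is a group $E$ of order $\ell^2$. Since $g$ centralizes $\theta$ and $E/\langle \theta \rangle$, it centralizes $E$. We have
\[ V^0 := (V^\natural_\cO)^E = V_{\Lambda_0}^{\my} = V_N^D. \]

\begin{prop} \label{prop:ground}
The element $g \in \bM$ lies in the listed class. The ground state functionals of $V^\natural(g)$ and $\cT_\Lambda$ agree on $(V^\natural_\cO)^\theta = V_\Lambda^{\hat\sigma}$.
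\end{prop}
\begin{proof}
For $v$ in the common subalgebra, we have
\[ \sum_{i=0}^{\ell-1} Z_{V^\natural}(v,g\theta^i) = \sum_{i=0}^{\ell-1} Z_{V_\Lambda}(v,g\hat\sigma^i). \]
We compare polar parts at the cusp 0, using (M2). For $i \neq 0$, the isometry $g\sigma^i$ is fixed-point free, and $Z_{V_\Lambda}(\unit,g\hat\sigma^i) = \prod \eta(m\tau)/\eta(\ell m\tau)$, where $m$ runs over the cycle lengths of $g$. This vanishes at 0, so these twisted modules contribute no polar part for any $v$. From the lowest weight of $\cT_\Lambda$, the polar part on the right is a multiple of $q^{-1/p}$, or of $q^{-1/9}$ for the shape $3^8$.

Take $v = \unit$. By (M3), each Fricke element $h = g\theta^i$ contributes $q^{-1/N_h}$ on the left, and $\ell$ divides $N_h$ if $i \neq 0$. So $g$ is Fricke of level $p$, respectively 9, and the other twisted modules have all weights at least 1. For general $v$, the equality of polar parts now says that the two functionals are proportional. They agree on $\unit$.
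\end{proof}

\subsection{Boundedness}

The following estimate goes back to section VII.3 of \cite{DR73}.

\begin{lem} \label{lem:DR}
Let $f$ be a holomorphic modular form of weight $w$ on $\Gamma_0(p)$, with $q$-expansion in $\bZ_{(p)}[[q]]$. Then $\lambda^w f|_wS$ has $p$-integral coefficients.
\end{lem}
\begin{proof}
The form $u = \Delta(p\tau)^p/\Delta(\tau)$ has weight $12(p-1)$ and vanishes only at $\infty$, and $p^{12p}u|S$ is a unit in $\bZ[[q^{1/p}]]$. It suffices to show that $\phi = f^{12(p-1)}/u^w$ has a $p$-integral expansion at 0.

The Deligne-Rapoport model of $X_0(p)$ over $\bZ_{(p)}$ is normal. Its special fiber is reduced, and consists of two proper curves $C_\infty$ and $C_0$ that meet, each containing only the cusp that names it. The function $\phi$ has no pole along $C_\infty$, and its only horizontal pole is $\infty$. Suppose it has a pole of order $m>0$ along $C_0$. Then $p^m\phi$ restricts to a nonzero regular function on $C_0$ that vanishes on $C_0 \cap C_\infty$. This is impossible, so $\phi$ is regular along the cusp 0.
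\end{proof}

\begin{thm} \label{thm:bounded}
Let $g \in \bM$ be Fricke of prime order $p$. Then $V^\natural(g)$ has a one dimensional lowest weight space, and is bounded with respect to $V^\natural_\bZ \otimes \bZ[\zeta]$.
\end{thm}
\begin{proof}
The first claim follows from (M2) and (M3). The conjugate of $V^\natural(g)$ by a field automorphism of $\bC$ over $\bQ(\zeta)$ is again an irreducible $g$-twisted module. By uniqueness, $\chi(V^\natural_\bZ) \subset \bQ(\zeta)$. We will show that $\lambda^{12}\chi(v) \in \bZ[\zeta]$ for all $v \in V^\natural_{n,\bZ}$.

\noindent\textbf{Case 1:} Primes not dividing $p$. Decompose $v$ in Zhu's grading. By (M2) and (M3), $Z(v,g) = \sum_j f_j$, where $f_j$ is a weakly holomorphic form of weight $j$ on $\Gamma(p^2)$ with rational coefficients. The sum has integer coefficients. We use Katz's $q$-expansion principle for divided congruences (\cite{K75}, and chapter V of \cite{K76}): at a prime not dividing the level, if a sum $\sum f_j$ of forms of various weights has an integral expansion, then so does $\sum f_j|_j\gamma$ for each $\gamma \in SL_2(\bZ)$. The $q^{-1/N_g}$ coefficient of $\sum f_j|_jS$ is $\lambda^{-n}\chi(v)$, so $\chi(v)$ is integral away from $p$. (Compare the form given in \cite{C18}.)

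\noindent\textbf{Case 2:} The prime $\varpi$, when $p \leq 3$. The functional $\chi$ is $\theta$-invariant, so we may average $v$ over $\langle \theta \rangle$. Propositions \ref{prop:ground} and \ref{prop:latticeB} then give $\chi(v) \in \cO$.

\noindent\textbf{Case 3:} The prime $\varpi$, when $p \geq 5$. A change of coordinate $\varphi(x) = x + O(x^2)$ acts on a vertex operator algebra by an operator $\cR_\varphi = \exp(\sum_{m>0}c_mL_m)$. For primary $u$, it satisfies $\cR_\varphi Y(u,x)\cR_\varphi^{-1} = Y(\varphi'(x)^{L_0}u,\varphi(x))$. It therefore takes the series \eqref{eq:E} to
\[ \prod_i \varphi'(x_i)^{(\alpha_i,\alpha_i)/2}\prod_{i<j}\left(\frac{\varphi(x_i)-\varphi(x_j)}{x_i-x_j}\right)^{(\alpha_i,\alpha_j)}\cE(\varphi(x_1),\ldots,\varphi(x_m)). \]
So if $\varphi$ has $p$-integral coefficients, then $\cR_\varphi$ is $p$-integral on $V_\Lambda$. The same holds on $V^\natural_\cO$, which is the sum of the fixed subalgebras of the three involutions in a 2B-pure four-group.

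Let $\wp(x)$ be the Weierstrass function of the lattice $2\pi i(\bZ+\bZ\tau)$. Put $y = -2\wp(x)/\wp'(x)$, and let $x(y)$ be the inverse series. Its $y^{m+1}$ coefficient is a level one modular form of weight $m$. The Fourier expansion of $\wp$ shows that $\varphi(y) = e^{x(y)}-1$ has coefficients in $\bZ[1/6][[q]]$. Thus, for $a \in \bF_p^\times$, the function
\[ f_a = \Delta \cdot Z(\cR_\varphi v,g^a) \]
has expansion in $\bZ_{(p)}[[q]]$. We have $\cR_\varphi = \cR_{e^x-1}\cR_{x(y)}$, and $\cR_{e^x-1}$ takes the usual grading to Zhu's grading \cite{Z96}. By (M2) and the $\Gamma_0(p)$-invariance of $T_g$, the $f_a$ are holomorphic forms of weight $n+12$ on $\Gamma_1(p)$, and they are permuted by $\Gamma_0(p)$.

Apply Lemma \ref{lem:DR} to their elementary symmetric functions. We find that $\lambda^{n+12}f_1|S$ is a root of a monic polynomial over $\cO[[q^{1/p}]]$. It has bounded denominators, so it is $p$-integral. By (M2), its $q^{1-1/p}$ coefficient is $\lambda^{12}\chi(\lambda^{n-L_0}\cR_\varphi v)|_{q=0}$. This equals $\lambda^{12}\chi(v+v')$, where $v' \in V^\natural_\cO$ has weights less than $n$. By induction on $n$, $\lambda^{12}\chi(v)$ is $p$-integral.
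\end{proof}

From now on, $M$ denotes the resulting $\bZ[\zeta]$-form of $V^\natural(g)$. By Lemma \ref{lem:functorial}, $C_\bM(g)$ acts on it. This is the usual projective action, normalized to fix $\Omega$. By flatness, $\cB(V^\natural_\cO) = (M/\varpi M) \otimes k$.

\section{Comparison with Tate cohomology}

Until section \ref{sec:large}, we keep the notation of section \ref{sec:seven}. In the 3C case, we replace each $\cB(V)$ by its dilation, and multiply the form on each $L_\cB$ by 3. Let $\epsilon = \pm 1$ satisfy $p \equiv \epsilon$ mod 4 if $\ell=2$, and $p \equiv \epsilon$ mod 3 if $\ell=3$.

\subsection{Exchanging fixed points and cycles}

Suppose $g$ has shape $1^\kappa p^\kappa$. We write a vector of $L_\cA$ as a pair $(a,b)$ of elements of $(A_{\ell-1} \otimes \bQ)^\kappa$. Here $a$ lists its entries at the fixed points, and $b$ lists its common entry on each $p$-cycle. We write a vector of $L_\cB$ in the same way, except that $b$ lists the sum of the entries over each $p$-cycle. The norms are $(a,a)+p(b,b)$ on $L_\cA$, and $p(a,a)+(b,b)$ on $L_\cB$. We define
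\[ \iota(a,b) = (b,\epsilon a). \]
For the shape $3^8$ there is no $a$, and we define $\iota(b) = b$. In both cases $\iota$ is an isometry from $Q_\cA$ to $Q_\cB$ that commutes with $\sigma$.

\begin{lem} \label{lem:isometry}
For a suitable numbering of the cycles, $\iota(L_\cA) = L_\cB$ for $L = N, \Lambda_0, \Lambda$.
\end{lem}
\begin{proof}
For the shape $3^8$, the Tate cohomology of $L$ vanishes. So $\Nm: L_\cB \to L_\cA$ is bijective, and $\iota$ is its inverse. Assume now that the shape is $1^\kappa p^\kappa$.

The fixed code $\cG^g$ is self-dual for the form $a \cdot a' + p\,b \cdot b'$, and $p \equiv -1$ mod $\ell$. Since $\kappa$ is less than the minimal weight of $\cG$, we have $\cG^g = \{(Pb,b)\}$ for an orthogonal matrix $P$ over $\bF_\ell$. If a column of $P$ has weight $w$, then $w+p$ is the weight of a codeword. This forces $w = 4,5,3,1,1,1$ for $p = 2,3,5,7,11,23$ respectively. Let $J$ be the matrix of ones. After renumbering, $P = J-I$ for $p=3,5$, and $P=I$ for $p \geq 7$. For $p=2$, orthogonality to $(1,\ldots,1) \in \cG$ shows that each column has sum 1 in $\bF_3$. A column of four ones would not be orthogonal to the other columns, so each column has exactly one entry $+1$, and we may take $P = 2I-J$.

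In all cases $P$ is symmetric, so $P^2=I$ and $\cG^g$ is stable under $(a,b) \mapsto (b,a)$. The glue code of $N_\cA$ is $\cG^g$. Averaging over $g$ shows that the glue code of $N_\cB$ is $\{(a,pb) \mid (a,b) \in \cG^g\}$. Hence $\iota(N_\cA) = N_\cB$.

Let $\varrho$ consist of $\kappa$ copies of $\rho_0$. The sublattice $(\Lambda_0)_\cA$ is defined by $(a+pb,\varrho) \in \ell\bZ$, and $(\Lambda_0)_\cB$ is defined by $(a+b,\varrho) \in \ell\bZ$. These conditions correspond under $\iota$, because $(p-\epsilon)\rho_0/\ell \in A_{\ell-1}$.

Finally, take the simple root $\alpha$ at a fixed point. The vector $\rho/\ell-\alpha$ gives generators
\[ \delta_\cA = (\varrho/\ell-\alpha,\ \varrho/\ell), \qquad \delta_\cB = (\varrho/\ell-\alpha,\ p\varrho/\ell) \]
of $\Lambda_\cA/(\Lambda_0)_\cA$ and $\Lambda_\cB/(\Lambda_0)_\cB$. The difference $\iota\delta_\cA - \delta_\cB = (\alpha,\ -\epsilon\alpha-(p-\epsilon)\varrho/\ell)$ lies in $Q_\cB$. Its value of $(a+b,\varrho)$ is
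\[ 1-\epsilon-\kappa(p-\epsilon)(\rho_0,\rho_0)/\ell. \]
Here $(\rho_0,\rho_0)$ is $1/2$ for $\ell=2$ and $2$ for $\ell=3$, and the value is $-2\ell$ in all six cases. So the difference lies in $(\Lambda_0)_\cB$.
\end{proof}

For $\gamma \in \Gamma$, put $\gamma^* = \gamma$ if $\epsilon=1$, and $\gamma^* = \bar\gamma$ if $\epsilon=-1$. The entries of $\gamma$ lie in $\bZ[i,1/2]$ or $\bZ[\omega,1/3]$, so the reduction of $\gamma^*$ is the Frobenius image of the reduction of $\gamma$. If $\epsilon=-1$, then $\gamma^*$ is also the inverse transpose of $\gamma$, by unitarity.

\begin{prop} \label{prop:psi}
There is a monomial isomorphism $\psi: \cA(V_N) \to \cB(V_N)$ over $\iota$ such that $\psi\gamma = \gamma^*\psi$ for all $\gamma \in \Gamma$.
\end{prop}
\begin{proof}
By Propositions \ref{prop:latticeA} and \ref{prop:latticeB} and Lemma \ref{lem:isometry}, there is a monomial isomorphism $\psi$ over $\iota$. By Lemma \ref{lem:sl}, each cycle of $g$ gives a copy of $\fsl_\ell(k)$ in each algebra. The map $\psi$ restricts to isomorphisms between these copies, acting on roots by $\pm 1$. The simple roots form a basis of $Q_\cA$, so we may adjust $\psi$ by a character to make each of these isomorphisms the identity if the sign is $+1$, and $u \mapsto -u^T$ if the sign is $-1$.

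On the copy in $\cA(V_N)$ coming from a $p$-cycle, the sign is $+1$ and $\gamma$ acts through its Frobenius image. On the copy coming from a fixed point, the sign is $\epsilon$ and $\gamma$ acts through its reduction. On every copy in $\cB(V_N)$, $\gamma^*$ acts through its reduction. The two descriptions of $\gamma^*$ now show that $\psi\gamma = \gamma^*\psi$ on all copies, and hence on $\cA(V_Q)$.

By Lemma \ref{lem:galois}, $\psi^{-1}\gamma^*\psi\gamma^{-1}$ is a character of $N_\cA/Q_\cA$. These characters commute with $\Gamma$, since $\Gamma$ preserves the grading of $V_N$ by $N/Q$. We obtain a homomorphism from $\Gamma$ to an $\ell$-group, and it must be trivial.
\end{proof}

\subsection{Triality}

\begin{lem} \label{lem:triality}
Let $\gamma \in \{\mw,\mw^*\}$, and let $c$ be an automorphism of $V^0$ that commutes with $g$. Then the automorphism $c\gamma c^{-1}$ of $V^0$ is the restriction of some $\xi \in C_\bM(g)$ that normalizes $E$, and $E = \langle \theta \rangle \times \langle \xi\theta\xi^{-1} \rangle$.
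\end{lem}
\begin{proof}
We work over $\bC$. The algebra $V^0$ is regular \cite{CM16}. Its irreducible modules all occur in twisted $V^\natural$-modules for elements of $E$, and there are at most $\ell^4$ of them \cite{DRX17}. The eigenspaces of $D$ on $V_N$ and of $E$ on $V^\natural$ are simple currents, and they form groups $\hat{D}$ and $\hat{E}$ of order $\ell^2$ under fusion \cite{DJX13}. Every nontrivial character of $D$ occurs in $\fsl_\ell$, so every nonzero element of $\hat{D}$ has vectors of weight one. No element of $\hat{E}$ has such vectors. Hence the irreducible modules form the group $\hat{D} \oplus \hat{E}$.

Conformal weight mod $\bZ$ is a nondegenerate quadratic form on this group \cite{vEMS}, and both summands are isotropic. So $\hat{E}$ is dual to $\hat{D}$, and $E$ is elementary abelian. The isotropic complements of $\hat{D}$ are the graphs of the alternating maps $\hat{E} \to \hat{D}$, so they form an affine line over $\bF_\ell$. Since $\gamma$ preserves $\hat{D}$ with determinant 1, it acts on this line by a translation. Its order is prime to $\ell$, so it preserves every isotropic complement.

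The subgroup $c^{-1}\hat{E}$ is such a complement, because its modules have no vectors of weight one. Thus $c\gamma c^{-1}$ preserves $\hat{E}$, and by duality with $\hat{D}$ it has no invariant line there. An automorphism that permutes the summands of a simple current extension lifts to that extension \cite{S04}. We get $\xi \in \bM$ that normalizes $E$ and does not normalize $\langle \theta \rangle$. Finally, $\xi g\xi^{-1}$ agrees with $g$ on $V^0$, so it lies in $gE$ \cite{DM97}. It has order $p$, so it equals $g$.
\end{proof}

We abbreviate $\cA = \cA(V^\natural_\cO)$ and $\cB = \cB(V^\natural_\cO)$. By Lemma \ref{lem:functorial} and Propositions \ref{prop:latticeB} and \ref{prop:ground}, for $\cF \in \{\cA,\cB\}$ we have
\[ \cF^\theta = \cF(V_\Lambda)^{\hat\sigma}, \qquad \cF^E = \cF(V^0) = \cF(V_N)^D. \]
The group $E$ acts faithfully on $\cF$. Indeed, $\mu$ acts nontrivially on $\cF^\theta$, so the kernel lies in $\langle \theta \rangle$, and the kernel is normalized by $\xi$.

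\begin{prop} \label{prop:Psi}
There exist an isomorphism of vertex algebras $\Psi: \cA \to \cB$, a monomial isomorphism $\psi_1: \cA(V_\Lambda) \to \cB(V_\Lambda)$ over $\iota$ commuting with $\hat\sigma$, and elements $\xi,\xi' \in C_\bM(g)$ that do not normalize $\langle \theta \rangle$, such that $\Psi = \psi_1$ and $\Psi\xi = \xi'\Psi$ on $\cA^\theta$.
\end{prop}
\begin{proof}
Since $\mx^* = \mx^{\pm 1}$, the map $\psi$ of Proposition \ref{prop:psi} restricts to an isomorphism $\cA(V_{\Lambda_0}) \to \cB(V_{\Lambda_0})$. By Lemma \ref{lem:isometry}, this extends to a monomial isomorphism $\psi_0: \cA(V_\Lambda) \to \cB(V_\Lambda)$. Since $\my^* = \my$, we have $\psi_0\hat\sigma\psi_0^{-1} = \hat\sigma\mu^j$ for some $j$.

The map $1-\sigma$ is injective on $\Lambda_\cB$, and its cokernel is an $\ell$-group. Hence there is a character $c: \Lambda_\cB \to \cO^\times$ with $c\hat\sigma\mu^jc^{-1} = \hat\sigma$. As an automorphism of $V_\Lambda$, $c$ commutes with $g$ and $\mu$, and it commutes with $\hat\sigma$ on $V_{\Lambda_0}$. So it acts on $V^0$. The map $\psi_1 = c\psi_0$ commutes with $\hat\sigma$ and normalizes $\langle \mu \rangle$, and on $\cA^E$ it satisfies
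\[ \psi_1\mw = (c\mw^*c^{-1})\psi_1. \]

Let $\xi$ and $\xi'$ be the extensions of $\mw$ and $c\mw^*c^{-1}$ given by Lemma \ref{lem:triality}. Then
\[ \psi_2 = \xi'\psi_1\xi^{-1}: \cA^{\xi\theta\xi^{-1}} \to \cB^{\xi'\theta\xi'^{-1}} \]
agrees with $\psi_1$ on $\cA^E$, and both maps commute with averaging over $E$. By (M2), (M3) and (M4), $\cA$ and $\cB$ have the same graded dimension. Since $V^\natural_\bZ$ is self-dual, Tate duality shows that its invariant form induces a nondegenerate form on $\cA$. By invariance, $(u,w)$ is a linear combination of vacuum coefficients of modes applied to $w$, so $\Rad\cA = 0$. Lemma \ref{lem:gluing} now extends $\psi_1$ and $\psi_2$ to $\Psi$.
\end{proof}

\subsection{Equivariance, main result} \label{sec:equivariance}

We need two facts from the tables of finite group theory.
\begin{enumerate}
\item[(G1)] The group $C_{\bar{C}}(\theta)$ has a normal extraspecial subgroup $\ell^{1+m}$, where $m$ is the number of cycles of $g$. This determines the class of $\theta$ in $\bar{C}$, and $N_{\bar{C}}(\langle \theta \rangle)$ is the maximal subgroup in our table. Every automorphism of $\bar{C}$ is induced by $N_\bM(\langle g \rangle)$. See \cite{ATLAS} and \cite{W09}.
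\item[(G2)] For the six shapes $1^\kappa p^\kappa$, every isometry of $\Lambda^g$ extends to $\Lambda$. The pointwise stabilizer of $\Lambda^g$ in $Co_0$ has $\langle g \rangle$ as a Sylow $p$-subgroup, and equals $\langle g \rangle$ if $p=2$. See Table 1 of \cite{HM16}. By the Frattini argument, $N_{Co_0}(\langle g \rangle) \to O(\Lambda^g)$ is surjective.
\end{enumerate}

\begin{thm} \label{thm:main}
Let $g$ lie in class 2A, 3A, 3C, 5A, 7A, 11A or 23A. Then there is a $C_\bM(g)$-equivariant isomorphism of vertex algebras
\[ \hat{H}^0(g,V^\natural_\bZ) \otimes k \cong (M/\varpi M) \otimes k, \]
where the right side is dilated in the 3C case.
\end{thm}
\begin{proof}
The element $\theta$ lies in every nontrivial normal subgroup of $\bar{C}$, so $\bar{C}$ acts faithfully on $\cA$ and $\cB$. Let $\tilde{C}$ be the image of $N_\bM(\langle g \rangle)$ in $\Aut\cA$, and let $\Psi$ be as in Proposition \ref{prop:Psi}. We claim that $\Psi^{-1}h\Psi \in \tilde{C}$ for all $h \in C_\bM(g)$. By (G1), it suffices to treat $h = \xi'$ and the elements $h$ that normalize $\langle \theta \rangle$. By Lemma \ref{lem:galois}, it suffices to find an element of $\tilde{C}$ that agrees with $\Psi^{-1}h\Psi$ on $\cA^\theta$. For $h = \xi'$ we may take $\xi$.

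Let $h$ normalize $\langle \theta \rangle$. By (M1), it is induced by some $\tilde{h} \in \cN$. This commutes with $g$, since $g$ is the only element of order $p$ in $g\langle \hat\sigma \rangle$. So $\beta = \psi_1^{-1}\tilde{h}\psi_1$ is a monomial automorphism of $\cA(V_\Lambda)$ normalizing $\langle \hat\sigma \rangle$.

The isometry of $\Lambda^g$ under $\beta$ is the restriction of an element of $Co_0$ that normalizes both $\langle g \rangle$ and $\langle \sigma \rangle$. For 3C, the isometry under $\tilde{h}$ will do, since $\iota = \Nm^{-1}$ commutes with it. In the other cases we use (G2). The element it provides normalizes $\langle \sigma \rangle$: for $p$ odd we have $\sigma=-1$, and for $p=2$ it conjugates $\sigma$ to an element of order 3 in $\sigma^{\pm 1}\langle g \rangle$.

Lift this element to $\cN$. The kernel of $\cN \to Co_0$ is an $\ell$-group, so by Sylow's theorem we may choose a lift that normalizes $\langle g \rangle$. On $\cA(V_\Lambda)$, it differs from $\beta$ by a $\sigma$-invariant character $\nu$ of $\Lambda^g$, which has order dividing $\ell$. The formula $v \mapsto \nu(\Nm v)^{-1}$ extends $\nu$ to a character of $\Lambda$ that is invariant under $g$ and $\sigma$, since $p \equiv -1$ mod $\ell$. So $\beta$ is induced by an element of $\cN$ that normalizes $\langle g \rangle$. A corresponding element of $\bM$ normalizes $\langle g \rangle \times \langle \theta \rangle$, and hence $\langle g \rangle$. This proves the claim.

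The quotient $\tilde{C}/\bar{C}$ is cyclic, of order dividing 11 when $p=23$, and $\bar{C}$ is perfect when $p \neq 23$. Hence $\Psi^{-1}\bar{C}\Psi = \bar{C}$, and $\Psi$ is equivariant up to an automorphism of $\bar{C}$. By (G1), composing $\Psi$ with a suitable element of $\tilde{C}$ removes this automorphism.
\end{proof}

\subsection{Borcherds's conjecture} \label{sec:large}

\begin{thm} \label{thm:borcherds}
Let $g \in \bM$ be Fricke of prime order $p$. Put $d=3$ if $g$ lies in class 3C, and $d=1$ otherwise. For all $n$, the $\bF_p[C_\bM(g)]$-modules $M_n/\varpi M_n$ and $\hat{H}^0(g,V^\natural_{dn,\bZ})$ have the same composition factors. If $g$ does not lie in class 13A, then they are isomorphic.
\end{thm}
\begin{proof}
For $p \leq 11$, this follows from Theorem \ref{thm:main} and the Noether-Deuring theorem.

For $p \geq 13$, we use the well-known agreement of characters, whose proof we recall. Let $h \in C_\bM(g)$ be $p$-regular. The level of $T_{gh}$ is $pN'$, with $N'$ prime to $p$. Choose $\gamma \in SL_2(\bZ)$ whose bottom row is congruent to $(1,0)$ mod $p$ and to $(0,1)$ mod $N'$. By (M2), $T_{gh}(\gamma(p\tau))$ is proportional to $\sum_n \Tr(h|M_n)q^{n-1}$. The map $\tau \mapsto \gamma(p\tau)$ is an Atkin-Lehner involution $W_p$, and the tables of \cite{CN79} show that it preserves $T_{gh}$ up to a scalar for all these classes. Both series begin with $q^{-1}$, so $\sum_n \Tr(h|M_n)q^{n-1} = T_{gh}$. By (M4), the two modules have the same Brauer character.

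The element $g$ acts trivially on both modules. For $p \geq 17$, the order of $C_\bM(g)/\langle g \rangle$ is prime to $p$, so both are semisimple.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Does Theorem \ref{thm:main} hold for every class $p$A? Both vertex algebras exist in all cases, but our comparison needs a non-Fricke element of order prime to $p$ in the centralizer. The class 13A is the most pressing, since there even the isomorphism of $L_3(3)$-modules is open.
\item How are $\cA(V)$ and $\cB(V)$ related for a general holomorphic $V$? For lattices they exchange the roles of $K_0$ and $K_1$, much as a special isogeny exchanges long and short roots. We do not know whether $\cB(V)$ always has a conformal vector.
\item Borcherds's conjecture also predicts the Tate cohomology of $M$ for an element $h$ commuting with $g$. If $h$ has prime order different from $p$, when is this the reduction of a form of $V^\natural(gh)$?
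\item For the non-Fricke classes of prime order, the lowest weight space of $V^\natural(g)$ has dimension greater than one. What replaces Theorem \ref{thm:general} there?
\item Which power series arise when homomorphisms from representation rings, as in \cite{CU}, are applied to $M$?
\end{enumerate}

\end{document}
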